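\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\d}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ad}{\operatorname{Ad}}
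\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ot}{\otimes}

\title[Normal forms of differential Lie algebras]
{Normal forms for twisted forms of differential Lie algebras over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masuoka and Shimada described, up to quasi-isomorphism, the twisted forms of the differential Lie algebra over $\mathbb{C}(t)$ attached to a simple Lie algebra $\g$. We give a normal form up to isomorphism which depends on only $\operatorname{rank}\g$ functions. It exists over every function field in one variable. The number of functions cannot be lowered, and the result fails, for each simple type, over every function field in more variables. In particular, every meromorphic connection on a curve with connected reductive structure group has a non-degenerate generic oper structure. This settles a question left open by Frenkel--Zhu and by Arinkin.
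\end{abstract}

\maketitle

\section{Introduction---question and answer}\label{sec:intro}

Throughout, $k$ is an algebraically closed field of characteristic zero. A \emph{$\d$-ring} is a commutative $k$-algebra $R$ with a $k$-linear derivation $\d$. A \emph{$\d$-$R$-Lie algebra} is a Lie algebra over $R$ with an additive operator which obeys the Leibniz rule for scalar multiplication and for the bracket. For a $k$-vector space $V$ we put $V(R)=V\ot_kR$ and let $\d$ act on the second factor.

Let $\g\ne0$ be a semisimple Lie algebra of rank $\ell$ over $k$, and let $K$ be a $\d$-field. A $\d$-$K$-Lie algebra is a \emph{twisted form} of $\g(K)$ if the two become isomorphic over some non-zero $\d$-$K$-algebra.

Fix Chevalley generators $e_i,h_i,f_i$ $(1\le i\le\ell)$ of $\g$. The automorphism group $\Gamma$ of the Dynkin diagram acts on $\g$ by permuting them. By a \emph{$\Gamma$-extension} of $K$ we mean a finite Galois extension $L/K$, possibly trivial, with an embedding of $\Delta=\operatorname{Gal}(L/K)$ into $\Gamma$. The derivation extends uniquely to $L$, and $\Delta$ acts diagonally on $\g(L)$. Each $A\in\g(L)^\Delta$ gives a $\d$-$K$-Lie algebra
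\[
\g(L;A):=\big(\g(L)^\Delta,\ \d+\ad A\big).
\]

Pianzola asked for a description of all twisted forms of $\g(\mathbb{C}(t))$ for simple $\g$. The main theorem of Masuoka and Shimada \cite{MS} says that they are exactly the $\g(L;A)$. It is a classification up to \emph{quasi-isomorphism}, a relation which disregards $A$. Thus $A$ remains an arbitrary list of $\dim\g$ functions, and we are led to the following.

\begin{problem}
Find a normal form for $A$ up to isomorphism of $\g(L;A)$, with as few functions as possible.
\end{problem}

Let $\rho$ be the half sum of the positive coroots, put $f=\sum_if_i$, and let $(e,2\rho,f)$ be the principal $\mathfrak{sl}_2$-triple. It is fixed by $\Gamma$. The centralizer
\[
\s=\ker(\ad e)\subset\g
\]
is therefore $\Gamma$-stable, and it has dimension $\ell$ \cite{Kos}. Hence $\s(L)^\Delta\simeq K^\ell$. Let $G$ be the adjoint group of $\g$. For $g\in G(L)$ put
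\begin{equation}\label{eq:gauge}
A^g=\Ad(g^{-1})A+g^{-1}\d g.
\end{equation}
If $g\in G(L)^\Delta$, then $\Ad(g)$ is an isomorphism $\g(L;A^g)\to\g(L;A)$.

\begin{theorem}\label{thm1}
Let $K$ be a function field in one variable over $k$, with $\d\neq0$.
\begin{itemize}
\item[(1)] A $\d$-$K$-Lie algebra is a twisted form of $\g(K)$ if and only if it is isomorphic to
\begin{equation}\label{eq:normal}
\g(L;f+a),\qquad a\in\s(L)^\Delta\simeq K^\ell,
\end{equation}
for some $\Gamma$-extension $L/K$ and some $a$.
\item[(2)] More precisely, let $L/K$ be a $\Gamma$-extension, let $A\in\g(L)^\Delta$, and let $Q$ be a non-zero $\d$-polynomial over $K$ on $\s(L)^\Delta$. Then there is $g\in G(L)^\Delta$ such that $A^g=f+a$ with $a\in\s(L)^\Delta$ and $Q(a)\ne0$.
\end{itemize}
\end{theorem}

For type $\mathrm{E}_8$, for instance, $248$ functions are replaced by $8$. The spaces $\s(L)^\Delta$ are written out for all simple types in Section \ref{subsec:explicit}.

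The theorem is sharp in two respects. To state the first, let $S$ be a non-empty subset of $K^n$. The $\d$-polynomials vanishing on $S$ form an ideal of $K\{y_1,\dots,y_n\}$ with finitely many minimal primes, all of them $\d$-ideals \cite[Chapter III]{Kol}. The \emph{$\d$-dimension} of $S$ is the largest differential transcendence degree over $K$ of the quotients by these primes. A finite union of images of differential rational maps $K^m\dashrightarrow K^n$ has $\d$-dimension at most $m$.

\begin{theorem}\label{thm2}
\leavevmode
\begin{itemize}
\item[(1)] Let $K$ and $L$ be as in Theorem \ref{thm1}. Let $S\subset\g(L)^\Delta$ be such that every $\g(L;A)$ is isomorphic to $\g(L;A')$ for some $A'\in S$. Then $S$ has $\d$-dimension at least $\ell$.
\item[(2)] Let $\g$ be simple, and let $K$ be any $\d$-field which is finitely generated as a field over $k$ and has transcendence degree at least $2$. Then some twisted form of $\g(K)$ is isomorphic to none of the algebras \eqref{eq:normal}. If $\g$ is not of type $\mathrm{A}$, there is such a form whose underlying Lie algebra is split.
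\end{itemize}
\end{theorem}

The element $a$ in \eqref{eq:normal} is not unique, and no differential-algebraic condition can make it so. Indeed, suppose that a subset of $\s(L)^\Delta$, defined by a finite Boolean combination of $\d$-polynomial equations, represents every $\g(L;A)$. By Theorem \ref{thm2}(1) no non-zero $\d$-polynomial vanishes on it, so it contains a set $\{Q\ne0\}$ with $Q$ non-zero. By Theorem \ref{thm1}(2) it then represents every $\g(L;A)$ infinitely often.

The case $L=K$ of Theorem \ref{thm1} is a statement about opers \cite{BD}.

\begin{corollary}\label{cor:oper}
Let $K$ be as in Theorem \ref{thm1}, and let $G'$ be a connected reductive $k$-group with adjoint group $G$. Every connection $\d+A$ with $A\in\operatorname{Lie}(G')(K)$, irreducible or not, is gauge equivalent under $G'(K)$ to a non-degenerate oper. That is, it is equivalent to $\d+\sum_i\phi_if_i+b$, where all $\phi_i\in K^\times$ and $b$ lies in the standard Borel subalgebra over $K$.
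\end{corollary}

\begin{rem}
Here is how these results relate to earlier work.
\begin{itemize}
\item[(1)] For $\mathrm{GL}_n$ the corollary is the cyclic vector theorem; see \cite{Katz}. Frenkel and Zhu \cite{FZ} proved its analogue over $\mathbb{C}((t))$ and recorded the expectation that it holds on curves.
\item[(2)] The closest result is due to Arinkin \cite{Ar}. He proved the statement of the corollary with the $\phi_i$ allowed to vanish. This gives the corollary for irreducible connections, and he left the general case open. Beraldo, Kazhdan and Schlank \cite{BKS} gave a partial answer, for semisimple local systems of classical groups. These papers do not consider outer forms. Our Proposition \ref{prop:exist} extends Arinkin's theorem to outer forms. Its proof follows his plan of finding one unobstructed point and then specializing, with a different such point.
\item[(3)] Normal forms with $\ell$ parameters occur in Seiss's work on differential Galois theory \cite{Sei}. Robertz and Seiss \cite{RS} bring a generic element of $\g$ into such a form after extending the $\d$-field. Tsui \cite{Ts} proved that an $n\times n$ system whose entries are differential indeterminates needs $n$ parameters. Theorem \ref{thm2}(1) concerns instead one fixed function field.
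\item[(4)] The cohomological description of twisted forms in \cite{MS} has been developed further in \cite{TW,MP,MiS}.
\end{itemize}
\end{rem}

Section \ref{sec2} translates the problem into one about rational points of the flag variety subject to differential equations. Section \ref{sec3} solves these equations. The main device is to modify the underlying bundle at a point, in a frame built from solutions of the connection, by the cocharacter $N\rho$. This produces a family of solutions of dimension at least $\ell N-O(1)$, whereas an additional differential equation would leave room for only $(\ell-1)N+O(1)$ dimensions. The theorems are proved in Section \ref{sec4}.

\section{Gauge transformations and flags}\label{sec2}

\subsection{Twisted forms}
Let $\g=\bigoplus_j\g_j$ be the grading by the eigenvalues of $\ad\rho$. Put $\ft=\g_0$, $\fb=\g_{\ge0}$, $\fu=\g_{>0}$ and $\fu^-=\g_{<0}$, and let $T,B,U,U^-$ be the corresponding subgroups of $G\subset\mathrm{GL}(\g)$. The $f_i$ form a basis of $\g_{-1}$. Since $G$ is adjoint, $\rho$ is a cocharacter of $T$, written $z\mapsto z^\rho$. By $\mathfrak{sl}_2$-theory, $\ad f:\g_{j+1}\to\g_j$ is surjective for $j<0$. For $j\ge0$ it is injective, and $\s\cap\g_j$ is a complement to its image.

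For every $\d$-ring $R$, formula \eqref{eq:gauge} defines a right action of $G(R)$ on $\g(R)$. If $\eta$ is a constant with $\eta^2=0$, then
\begin{equation}\label{eq:linear}
A^{1+\eta\xi}=A+\eta\,(\d\xi+[A,\xi]).
\end{equation}
Given a $\d$-field $F$ and $A\in\g(F)$, we make the coordinate ring $F[G]$ into a $\d$-$F$-algebra by requiring $\d\Psi=-A\Psi$ for the tautological point $\Psi\in G(F[G])$. Then $A^\Psi=0$. We call $\Psi$ the \emph{generic solution} for $A$.

For $K=\mathbb{C}(t)$ and simple $\g$, the next proposition is the theorem of \cite{MS}. As in that paper, the proof rests on Steinberg's theorem.

\begin{prop}\label{prop:MS}
Let $K$ be a function field in one variable over $k$. Up to isomorphism, the twisted forms of $\g(K)$ are the algebras $\g(L;A)$.
\end{prop}

\begin{proof}
The generic solution shows that $\g(L;A)$ is split by $L[G]$. Conversely, the Lie algebra underlying a twisted form becomes isomorphic to $\g(\overline K)$ over $\overline K$, so it has a class in $H^1(K,G\rtimes\Gamma)$. By the theorems of Tsen and Steinberg, $H^1(K,-)$ vanishes on connected linear algebraic $K$-groups \cite[III, 2.3]{Se}. Hence, by twisting, $H^1(K,G\rtimes\Gamma)\to H^1(K,\Gamma)$ is injective, and the Lie algebra is some $\g(L)^\Delta$. Its operator differs from $\d$ by a $K$-linear derivation, which is inner.
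\end{proof}

\subsection{Transversal flags}
Let $\cB=G/B$. Its points will be called \emph{flags}. We have $\cB(R)=G(R)/B(R)$ for every local $k$-algebra $R$.

\begin{definition}
Let $F$ be a $\d$-field and $A\in\g(F)$. A flag $gB\in\cB(F)$ is \emph{transversal} for $A$ if $A^g\in\g_{\ge-1}(F)$. It is \emph{non-degenerate} if, in addition, every $f_i$ has a non-zero coefficient in $A^g$.
\end{definition}

Neither condition depends on the representative $g$. The following lemma is due to Drinfeld and Sokolov \cite[Proposition 6.1]{DS}.

\begin{lemma}\label{lem:DS}
Let $R$ be a $\d$-ring, and let $A\in\sum_i\phi_if_i+\fb(R)$ with $\phi_i\in R^\times$. There is a unique $b\in B(R)$ such that $A^b\in f+\s(R)$.
\end{lemma}

\begin{proof}
The simple roots identify $T(R)$ with $(R^\times)^\ell$, so a unique element of $T(R)$ moves $A$ into $f+\fb(R)$. An element of $U(R)$ is uniquely a product $\exp(x_1)\exp(x_2)\cdots$ with $x_j\in\g_j(R)$. Acting on $f+\fb(R)$, the element $\exp(x_{j+1})$ adds $[f,x_{j+1}]$ to the component of degree $j$ and does not change those of lower degree. So $x_1,x_2,\dots$ exist and are determined in turn.
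\end{proof}

Apply the lemma to $\sum_iy_if_i$, where the $y_i$ are differential indeterminates. We obtain $f+\mathsf{a}(y)$, where
\[
\mathsf{a}(y)\in\s\ot k\{y_1,\dots,y_\ell\}[(y_1\cdots y_\ell)^{-1}].
\]

\begin{lemma}\label{lem:dominant}
If $Q$ is a non-zero $\d$-polynomial on $\s$ over a $\d$-field $F$, then $Q(\mathsf{a}(y))\ne0$.
\end{lemma}

\begin{proof}
After enlarging $F$, choose $a\in\s(F)$ with $Q(a)\ne0$. Over the fraction field of $F[G]$, the generic solution for $f+a$ lies in the open set $BU^-$. Write it as $\Psi=bn^{-1}$ with $b\in B$ and $n\in U^-$. Then $(f+a)^b=n^{-1}\d n$ lies in $\g_{\ge-1}\cap\fu^-=\g_{-1}$. So it equals $\sum_i\phi_if_i$, and all $\phi_i$ are non-zero. By uniqueness in Lemma \ref{lem:DS}, $a=\mathsf{a}(\phi)$.
\end{proof}

\subsection{Two facts on Laurent series}
Give $k((z))$ a derivation which is a non-zero multiple of $d/dz$.

\begin{lemma}\label{lem:Laurent}
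\leavevmode
\begin{itemize}
\item[(1)] Let $\Lambda\neq0$ be a linear differential operator over $k((z))$. There is an integer $r$ such that $\ord(\Lambda y)=\ord y+r$ whenever $\ord y$ is sufficiently negative.
\item[(2)] Let $c\in k^\ell$. No non-zero $\d$-polynomial over $k((z))$ vanishes on all of $c+zk[[z]]^\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write $\Lambda=\sum_{i\ge r}z^ip_i(z\,d/dz)$, where the $p_i$ are polynomials and $p_r\ne0$. The equality holds unless $p_r(\ord y)=0$.

(2) Let the $\d$-polynomial have order less than $r$. Substitute $y_i=c_i+\sum_{j=1}^{r}c_{ij}z^j$ with constant unknowns $c_{ij}$. The Wronskian of $z,\dots,z^r$ is non-zero, so the result is a non-zero polynomial in the $c_{ij}$. It does not vanish on all of $k^{\ell r}$.
\end{proof}

\section{Modified bundles and their transversal flags}\label{sec3}

In this section $K$ and $L$ are as in Theorem \ref{thm1}. Let $X$ be the smooth projective curve with function field $L$, and let $\Omega$ be its canonical sheaf. The group $\Delta$ acts on $X$, $G$ and $\cB$. Let $\omega$ be the $\Delta$-invariant rational $1$-form such that $du=(\d u)\omega$ for $u\in L$. We regard $A\in\g(L)$ as the connection $d+A\omega$ on the trivial $G$-bundle. If $A\omega$ is regular at a point with local parameter $z$, then the equation $A^\Psi=0$ has a unique solution $\Psi\in G(k[[z]])$ with any given value $\Psi(0)$. The same holds with parameters.

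\subsection{The modification}\label{subsec:modify}
Let $\mathbb{A}^1=\operatorname{Spec}k[\ep]$, with $\d\ep=0$. Suppose that the following data are given.
\begin{itemize}
\item[(a)] An element $A_\ep\in\g(L)^\Delta[\ep]$, and a flag $s\in\cB(L)^\Delta$ transversal for $A_0$.
\item[(b)] A non-empty finite union $\Sigma\subset X$ of free $\Delta$-orbits, and a $\Delta$-stable effective divisor $D$ on $Y=X\setminus\Sigma$ which bounds the poles of $A_\ep\omega$ on $Y$. We fix $z\in K$ which is a local parameter at each point of $\Sigma$.
\item[(c)] For each $x\in\Sigma$, an element $\gamma_x\in G(k[\ep]((z)))$ such that, after expansion at $x$,
\[
(\gamma_x|_{\ep=0})B=s,\qquad \phi_x:=A_\ep^{\gamma_x}\in\g_{-1}\ot k[\ep]((z)).
\]
The family $(\gamma_x)$ is required to be $\Delta$-equivariant. It is thus determined by a choice at one point of each orbit.
\end{itemize}

For an integer $N\ge0$, let $\cP_N$ be the $G$-bundle on $X\times\mathbb{A}^1$ which is trivial on $Y\times\mathbb{A}^1$ and has $\gamma_xz^{N\rho}$ as a frame on the formal neighbourhood of $\{x\}\times\mathbb{A}^1$, for each $x\in\Sigma$. It exists by formal gluing \cite{BL}. The connection form in this frame is
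\[
z^N\phi_x\,\omega+N\rho\,\frac{dz}{z}.
\]
So for large $N$ the connection on $\cP_N$, relative to $\mathbb{A}^1$, has poles bounded by $D+\Sigma$. It is essential that this bound does not depend on $N$.

The flag bundle $\cP_N/B$ is smooth and projective over $X\times\mathbb{A}^1$, and $\Delta$ acts on it. The flag $s$ extends to an equivariant section over $X\times\{0\}$. This section gives a filtration $\cG_{\ge j}$ of the adjoint bundle $\cG$ of $\cP_N|_{\ep=0}$, modelled on the $B$-submodules $\g_{\ge j}$. Put
\[
\cT_N=\cG/\cG_{\ge0},\qquad \cE_N=(\cG/\cG_{\ge-1})\ot\Omega(D+\Sigma).
\]
Since $s$ is transversal, for large $N$ the connection induces a $\Delta$-equivariant $k$-linear map
\[
\cD_N:H^0(X,\cT_N)\to H^0(X,\cE_N),\qquad \xi\mapsto(\d\xi+[A_0,\xi])\,\omega .
\]
Let $\operatorname{Sec}_N\to\mathbb{A}^1$ be the scheme of sections of $\cP_N/B$ over $X$. The tangent space at $s$ to its fibre over $0$ is $H^0(X,\cT_N)$.

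\begin{prop}\label{prop:moduli}
There is a constant $c$ such that, for all large $N$, there is a locally closed subscheme $Z_N\subset\operatorname{Sec}_N$ of finite type which contains $s$ and has the following properties.
\begin{itemize}
\item[(1)] A point of $Z_N$ with values in a field $k'$, lying over $\ep'\in k'$, gives a $\Delta$-invariant flag over $k'(X)$ which is transversal for $A_{\ep'}$. Here $\d k'=0$.
\item[(2)] The fibre of $Z_N$ over $0$ has dimension at least $\ell N-c$ at $s$.
\item[(3)] If $\cD_N$ is surjective, then $Z_N\to\mathbb{A}^1$ is smooth at $s$.
\end{itemize}
\end{prop}

\begin{proof}
At $\ep=0$ the frames $\gamma_xz^{N\rho}$ are adapted to $s$, and $z^{N\rho}$ acts on $\g_{-j}$ by $z^{-jN}$. Therefore
\begin{equation}\label{eq:graded}
\cG_{\ge-j}/\cG_{\ge1-j}=\cV_j(jN\Sigma),
\end{equation}
where $\cV_j$ is an equivariant vector bundle of rank $\dim\g_{-j}$ which is independent of $N$. It follows that $H^1$ vanishes on $\cT_N$, on $\cE_N$ and on their graded pieces when $N$ is large.

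The scheme $\operatorname{Sec}_N$ is open in a relative Hilbert scheme, and $\cT_N$ is the normal bundle of $s$. So $\operatorname{Sec}_N$ is smooth over $\mathbb{A}^1$ at $s$ \cite[Section I.2]{Ko}. In characteristic zero, taking the fixed scheme of a finite group preserves smoothness \cite[Section 3]{Ed}. Thus a neighbourhood $M$ of $s$ in $(\operatorname{Sec}_N)^\Delta$ is smooth over $\mathbb{A}^1$, with relative tangent space $H^0(X,\cT_N)^\Delta$ at $s$.

On $X\times M$ we have the universal reduction to $B$. It defines a vector bundle $\widetilde\cE$ whose restriction to $X\times\{s\}$ is $\cE_N$. In each local frame adapted to the reduction, take the connection form modulo $\g_{\ge-1}$. A change of adapted frame by $b$ transforms this class by $\Ad(b^{-1})$, because $b^{-1}db$ has values in $\fb$. So these classes define a $\Delta$-invariant section of $\widetilde\cE$.

Since $H^1(X,\cE_N)=0$, we may shrink $M$ so that the direct image of $\widetilde\cE$ on $M$ is locally free and commutes with base change. Its invariant part is a direct summand, with fibre $H^0(X,\cE_N)^\Delta$ at $s$. We have obtained a section of this summand, and we define $Z_N$ to be its zero scheme. Then (1) holds. By \eqref{eq:linear}, the differential of the section at $s$, along the fibre of $M$, is the restriction of $\cD_N$ to invariants. Taking invariants is exact, so (3) follows.

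The dimension in (2) is at least
\begin{equation}\label{eq:index}
\dim H^0(X,\cT_N)^\Delta-\dim H^0(X,\cE_N)^\Delta .
\end{equation}
Let $q:X\to X/\Delta$ be the quotient map. The divisor $\Sigma$ is the pull-back of a divisor of degree $r=|\Sigma/\Delta|$. For an equivariant vector bundle $\cV$, the Riemann--Roch theorem applied to $(q_*\cV)^\Delta$ gives
\[
\dim H^0(X,\cV(n\Sigma))^\Delta=nr\operatorname{rank}\cV+\text{const}\qquad(n\gg0).
\]
By \eqref{eq:graded}, the number \eqref{eq:index} therefore differs by a constant from
\[
rN\Big(\sum_{j\ge1}j\dim\g_{-j}-\sum_{j\ge2}j\dim\g_{-j}\Big)=r\ell N.\qedhere
\]
\end{proof}

\subsection{Existence of transversal flags}

\begin{prop}\label{prop:exist}
Every $A\in\g(L)^\Delta$ has a transversal flag in $\cB(L)^\Delta$.
\end{prop}

\begin{proof}
\emph{Step 1: the data.} Choose $u\in K^\times$ so that the polar divisor $D$ of $\theta=u\omega$ bounds the poles of $A\omega$ and contains every point of $X$ with non-trivial stabilizer. It suffices to give $u$ poles of high order at finitely many places. Let $\Sigma$ be a non-empty finite $\Delta$-stable set which is disjoint from $D$ and contains the zeros of $\theta$. Put
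\[
A_\ep=(1-\ep)uf+\ep A,
\]
and let $s$ be the constant flag $B$. For $x\in\Sigma$, let $\Psi_\ep\in G(k[\ep][[z]])$ be the solution of $A_\ep^{\Psi_\ep}=0$ at $x$ with initial value $1$, and put $\gamma_x=\Psi_\ep\Psi_0^{-1}$. Then $\gamma_x|_{\ep=0}=1$ and $A_\ep^{\gamma_x}=uf$. So we have data as in Section \ref{subsec:modify}.

\emph{Step 2: $\cD_N$ is surjective for large $N$.} Put
\begin{align*}
C^0_N&=\bigoplus_{j\ge1}\g_{-j}\ot H^0\big(X,\cO(jN\Sigma)\big),\\
C^1_N&=\bigoplus_{j\ge1}\g_{-j}\ot H^0\big(X,\Omega(D+(jN+1)\Sigma)\big),
\end{align*}
and let $E_N$ be the summand $j=1$ of $C_N^1$. Then $\cD_N$ is the map $C^0_N\to C^1_N/E_N$ induced by $\nabla\xi=d\xi+[f,\xi]\theta$.

Let $R=\cO(Y)$. Since $\theta$ generates $\Omega(D)$ on $Y$, the unions of these spaces over all $N$ are
\[
C^0=\fu^-\ot R,\qquad C^1=\fu^-\ot R\theta,\qquad E=\g_{-1}\ot R\theta .
\]
For $j\ge2$, an element of $\g_{-j}\ot R\theta$ has the form $[f,\xi]\theta$ with $\xi\in\g_{1-j}\ot R$. Modulo $\nabla C^0$ it equals $-d\xi\in\g_{1-j}\ot R\theta$. By induction, $C^1=E+\nabla C^0$.

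The space $R\theta/dR$ has finite dimension, because $\Omega(Y)/dR$ and $R\theta/\Omega(Y)$ do. The map $\nabla$ is triangular with $d$ on the diagonal, so $C^1/\nabla C^0$ has finite dimension too. Hence $C^1=E_N+\nabla C^0$ for all large $N$.

For such $N$, write a given element of $C^1_N$ as $\psi+\nabla\xi$ with $\psi\in E_N$ and $\xi=\sum_j\xi_j$, where $\xi_j\in\g_{-j}\ot R$ and $\xi_0=0$. Then $d\xi_j+[f,\xi_{j-1}]\theta$ has poles of order at most $jN+1$ on $\Sigma$. By induction on $j$, $\xi_j$ has poles of order at most $jN$ there. So $\xi\in C_N^0$, and $\cD_N$ is surjective.

\emph{Step 3: specialization.} By Proposition \ref{prop:moduli}(3), $Z_N$ dominates $\mathbb{A}^1$. We thus obtain a finite extension $k'$ of $k(\ep)$ and a $\Delta$-invariant flag over $k'(X)$ which is transversal for $A_\ep$. Let $C$ be the smooth projective curve with function field $k'$, and choose $p\in C$ with $\ep(p)=1$. The local ring $O$ of $X\times C$ along $X\times\{p\}$ is a discrete valuation ring with fraction field $k'(X)$ and residue field $L$. Both $\d$ and $\Delta$ preserve $O$ and its maximal ideal.

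Since $\cB$ is proper, our flag lies in $\cB(O)^\Delta$. Write it as $gB$ with $g\in G(O)$. Then $A_\ep^g\in\g_{\ge-1}(O)$. Reduction modulo the maximal ideal gives an invariant flag transversal for $A_1=A$.
\end{proof}

\subsection{Density of transversal flags}\label{subsec:dense}
Fix $A\in\g(L)^\Delta$. Choose a point $x\in X$ with trivial stabilizer at which $A\omega$ is regular. Let $\widehat L=k((z))$ be the completion at $x$, with $z\in K$. Choose $\Psi\in G(k[[z]])$ with $A^\Psi=0$ such that $\Psi(0)B$ is the value at $x$ of a flag given by Proposition \ref{prop:exist}.

Let $\mathcal{S}$ be the set of flags $s\in\cB(L)^\Delta$ which are transversal for $A$ and can be written as
\[
s=\Psi nB,\qquad n\in U^-(\widehat L).
\]
By the choice of $\Psi$, this set is not empty. For $s\in\mathcal{S}$ the element $n$ is unique, and we put
\[
\phi(s):=A^{\Psi n}=n^{-1}\d n\ \in\ (\g_{\ge-1}\cap\fu^-)(\widehat L)=\g_{-1}(\widehat L)=\widehat L^{\,\ell}.
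\]

\begin{prop}\label{prop:dense}
No non-zero $P\in\widehat L\{y_1,\dots,y_\ell\}$ vanishes on $\phi(\mathcal{S})$.
\end{prop}

\begin{proof}
Suppose otherwise, and take such a $P$ of least total degree. It is not constant, so it has a non-zero partial derivative. By minimality, this derivative does not vanish at some $\phi=\phi(s)$, where $s=\Psi nB\in\mathcal{S}$. Hence one of the linear differential operators
\[
\Lambda_i=\sum_{r\ge0}\frac{\partial P}{\partial(\d^ry_i)}(\phi)\,\d^{\,r+1},\qquad1\le i\le\ell,
\]
is non-zero, say $\Lambda_1$.

Apply Section \ref{subsec:modify} to the constant family $A_\ep=A$, the flag $s$, the orbit $\Sigma=\Delta x$ and $\gamma_x=\Psi n$. For large $N$, let $Z$ be an affine neighbourhood of $s$ in the fibre of $Z_N$ over $0$, with its \emph{reduced} structure. By Proposition \ref{prop:moduli}(2),
\begin{equation}\label{eq:lower}
\dim T_sZ\ge\ell N-c .
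\end{equation}

Shrink $Z$ so that the value of each of its sections at $x$, read in the frame $\gamma_xz^{N\rho}$, lies in the open cell $U^-B/B$. On the formal disc at $x$ the universal section is then $\gamma_xz^{N\rho}mB$, where $m\in U^-(\cO(Z)[[z]])$ and $m=1$ at $s$. Over the punctured disc it equals $\Psi n\tilde mB$, where $\tilde m=z^{N\rho}mz^{-N\rho}$. Thus every closed point of $Z$ belongs to $\mathcal{S}$, and at every closed point we have
\begin{equation}\label{eq:identities}
\phi^{\tilde m}\in\g_{-1},\qquad P(\phi^{\tilde m})=0 .
\end{equation}
Since $Z$ is reduced, these relations hold over $\cO(Z)((z))$.

A vector of $T_sZ\subset H^0(X,\cT_N)^\Delta$ pulls $\tilde m$ back to $1+\eta\sum_{j\ge1}\xi_j$, where $\eta^2=0$ and $\xi_j\in z^{-jN}\g_{-j}[[z]]$. Here $\sum_j\xi_j$ is the expansion of the vector at $x$ in the frame $\gamma_x$. Write $\xi_1=\sum_i\xi_{1i}f_i$. From \eqref{eq:linear} and \eqref{eq:identities} we get
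\begin{equation}\label{eq:tangent}
\sum_{i=1}^\ell\Lambda_i\xi_{1i}=0,\qquad \d\xi_j=-[\phi,\xi_{j-1}]\quad(j\ge2).
\end{equation}
These equations do not involve $N$.

Let $W\subset T_sZ$ be the subspace on which $\xi_{12},\dots,\xi_{1\ell}$ have no pole. Its codimension is at most $(\ell-1)N$. On $W$, the first equation in \eqref{eq:tangent} and Lemma \ref{lem:Laurent}(1) bound the order of the pole of $\xi_{11}$ independently of $N$. The remaining equations then give a bound $c'$, independent of $N$, for the poles of all $\xi_j$. By invariance the same bound holds at each point of $\Sigma$. Since $\cT_N=\cT_0$ on $Y$, we obtain $W\subset H^0(X,\cT_0(c'\Sigma))$. Therefore
\[
\dim T_sZ\le(\ell-1)N+\dim H^0(X,\cT_0(c'\Sigma)).
\]
This contradicts \eqref{eq:lower} when $N$ is large.
\end{proof}

\section{Proofs of the theorems and explicit forms}\label{sec4}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor:oper}}
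By Proposition \ref{prop:MS}, Part (1) of the theorem follows from Part (2) with $Q=1$. To prove Part (2) we use the notation of Section \ref{subsec:dense}.

A $K$-basis of $\s(L)^\Delta$ is an $\widehat L$-basis of $\s(\widehat L)$. So $Q$ is a non-zero $\d$-polynomial on $\s$ over $\widehat L$. By Lemma \ref{lem:dominant}, for large $r$,
\[
P=(y_1\cdots y_\ell)^r\,Q(\mathsf{a}(y))
\]
is a non-zero $\d$-polynomial divisible by $y_1\cdots y_\ell$. Proposition \ref{prop:dense} gives $s\in\mathcal{S}$ with $P(\phi(s))\ne0$. All coordinates of $\phi(s)$ are then non-zero, so $s$ is non-degenerate.

By Lemma \ref{lem:DS} there is a unique $g\in G(L)$ such that $gB=s$ and $A^g=f+a$ with $a\in\s(L)$. Since $\Delta$ preserves $A$, $s$ and $f+\s(L)$, uniqueness shows that $g$ and $a$ are $\Delta$-invariant. The same lemma over $\widehat L$ gives $a=\mathsf{a}(\phi(s))$, whence $Q(a)\ne0$. This proves the theorem.

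For the corollary, apply the theorem with $L=K$ to the image of $A$ in $\g(K)$. The resulting flag lifts to $G'(K)$, because $G'\to\cB$ is Zariski locally trivial. Any lift is a gauge transformation of the required kind. \qed

\begin{rem}
For a flat $G$-bundle on a complete curve, the flag so obtained extends to a reduction to $B$ over the whole curve. In an adapted local frame the connection is $d+(\sum_i\phi_if_i+b)\,dz$, where $\phi_i\ne0$ and $b$ are regular. An element of $T(k((z)))$ takes it into $d+z^{-1}(f+\fb[[z]])\,dz$. So the oper has only finitely many singularities, all regular, as expected in \cite[Remark 3]{FZ}.
\end{rem}

\subsection{Proof of Theorem \ref{thm2}, Part 1: The number of functions}
We compare the coefficients of a scalar equation with its polar data at one point. Choose $x\in X$ with trivial stabilizer and a local parameter $z\in K$ at $x$. Both $K$ and $L$ have completion $k((z))$ there. Put
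\[
\partial=(\d z)^{-1}\d=d/dz,\qquad\nabla_A=(\d z)^{-1}(\d+\ad A).
\]
Identify $\g(L)^\Delta$ with $K^n$, where $n=\dim\g$.

\emph{Step 1: finitely many cyclic vectors} (compare \cite{Katz}). Let $V$ be the finite set of vectors $v=\sum_{r<n}z^rv_r$ with $v_r\in\{0,1,\dots,n\}^n$. Fix $A$. For constant $v_r$, the tuples $(v_r)_{r<n}$, $(\partial^rv)_{r<n}$ and $(\nabla_A^rv)_{r<n}$ are related by invertible block triangular matrices over $K$. So $\det(v,\nabla_Av,\dots,\nabla_A^{n-1}v)$ is a non-zero polynomial of degree $n$ in the entries of the $v_r$. Hence some $v\in V$ is cyclic for $\nabla_A$. Let
\begin{equation}\label{eq:scalar}
\partial^n+c_1\partial^{n-1}+\dots+c_n
\end{equation}
be its minimal operator. For fixed $v$, Cramer's rule expresses the $c_j$ as differential rational functions of $A$, defined wherever $v$ is cyclic.

For $\lambda\in\ft$, let $\chi_j(\lambda)$ be $(-1)^j$ times the $j$th elementary symmetric function of the eigenvalues of $\ad\lambda$. The roots are integral over $k[\chi_1,\dots,\chi_n]$. So we can choose $j_1,\dots,j_\ell$ such that $\chi=(\chi_{j_1},\dots,\chi_{j_\ell}):\ft\to\mathbb{A}^\ell$ is dominant.

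Suppose that $S$ has $\d$-dimension less than $\ell$. Take $v\in V$ and a minimal prime of the ideal of $S$ which does not contain the determinant above. Modulo this prime, $c_{j_1},\dots,c_{j_\ell}$ satisfy a non-trivial differential relation. The product of these finitely many relations is a non-zero $\d$-polynomial $Q$ such that
\begin{equation}\label{eq:relation}
Q(c_{j_1},\dots,c_{j_\ell})=0
\end{equation}
whenever $A\in S$ and $v\in V$ is cyclic for $\nabla_A$.

\emph{Step 2: prescribing polar data.} Give $y_i$ and all its derivatives weight $j_i$. Let $Q_d$ be the non-zero homogeneous part of $Q$ of highest weight $d$. The map $\chi$ is \'etale at some point, so $\chi(\ft[[z]])$ contains a set $c+zk[[z]]^\ell$. By Lemma \ref{lem:Laurent}(2) there is $\lambda\in\ft[[z]]$ with $Q_d(\chi(\lambda))\ne0$.

Let $N\ge2$. Since $\ft(L)^\Delta$ is dense in $\ft((z))$, there is $h\in\ft(L)^\Delta$ with
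\[
(\d z)^{-1}h\equiv z^{-N}\lambda\pmod{\ft[[z]]}.
\]
Choose $A\in S$ with $\g(L;A)\simeq\g(L;h)$, and choose $v\in V$ cyclic for $\nabla_A$. Over $k((z))$ there is then a basis $b_1,\dots,b_n$ with $\nabla_Ab_r=w_rb_r$, where the $w_r$ are the eigenvalues of $(\d z)^{-1}\ad h$.

For $g\ne0$ the operator $\nabla_A-w_r-\partial g/g$ kills $gb_r$. Removing the components of $v$ one after another, we factor \eqref{eq:scalar} as
\[
(\partial-u_n)\cdots(\partial-u_1),\qquad u_r\equiv w_r\pmod{z^{-1}k[[z]]}.
\]
In the expansion of $c_j$, each term involving a derivative of some $u_r$ has a pole of order at most $(j-1)N+1$. Therefore
\begin{equation}\label{eq:leading}
z^{jN}c_j\equiv\chi_j(\lambda)\pmod{z^{N-1}k[[z]]}.
\end{equation}

\emph{Step 3: the contradiction.} Put
\[
q(N)=z^{dN}Q_d\big(z^{-j_1N}\chi_{j_1}(\lambda),\dots,z^{-j_\ell N}\chi_{j_\ell}(\lambda)\big).
\]
Since $z^{jN}\circ\partial\circ z^{-jN}=\partial-jN/z$, this is a polynomial in $N$ with coefficients in $k((z))$. It is non-zero because $q(0)\ne0$. So $\ord q(N)$ is finite and constant for large $N$. By \eqref{eq:leading}, the difference
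\[
z^{dN}Q(c_{j_1},\dots,c_{j_\ell})-q(N)
\]
has order at least $N-c''$, with $c''$ independent of $N$. This contradicts \eqref{eq:relation} when $N$ is large. \qed

\subsection{Proof of Theorem \ref{thm2}, Part 2: Fields in several variables}
Now $\g$ is simple, with highest root $\vartheta$. Outside type $\mathrm{A}$ we shall use a vertex of the affine building which is not hyperspecial. Compare the link between such vertices and Kostant sections found by DeBacker and Reeder \cite{DR}. All we need is the following form of the Iwasawa decomposition.

Let $\mu$ be a dominant cocharacter of $T$, and let $m\ge\langle\vartheta,\mu\rangle$ be a positive integer. Let $H\subset G$ be the connected reductive subgroup containing $T$ whose roots are the $\beta$ with $m\mid\langle\beta,\mu\rangle$, and put $\h=\operatorname{Lie}(H)$. Let $O\supset k$ be a discrete valuation ring with uniformizer $\pi$, fraction field $F$ and residue field $\kappa$. Put $O'=O[\varpi]$, where $\varpi^m=\pi$, and $\tau=\mu(\varpi)$.

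\begin{lemma}\label{lem:Iwasawa}
Every flag over $F$ has the form $pwB$, where $w\in G(k)$ normalizes $T$, $p\in G(O)$, and $q=\tau p\tau^{-1}$ lies in $G(O')$ with reduction $\bar q\in H(\kappa)$.
\end{lemma}

\begin{proof}
The flag extends over $O$. By the Bruhat decomposition over $\kappa$, its translate by $b^{-1}$, for some $b\in B(O)$, reduces to some $wB$. This translate lies in the open cell $wU^-B/B$. So it equals $uwB$, where $u$ is a product of root elements $x_\beta(c)$ with $c\in\pi O$. Put $p=bu$.

Conjugation by $\tau$ fixes $T$ and sends $x_\beta(c)$ to $x_\beta(\varpi^{\langle\beta,\mu\rangle}c)$. In each root factor of $p$ we have $c\in O$, and either $\beta>0$ or $c\in\pi O$. Since $|\langle\beta,\mu\rangle|\le m$, each conjugated factor is integral, and it reduces to $1$ unless $\langle\beta,\mu\rangle\in\{0,-m\}$.
\end{proof}

The next lemma concerns a version of Kostant's cyclic element \cite{Kos}.

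\begin{lemma}\label{lem:elliptic}
Let $e_{-\vartheta}\in\g$ be a lowest root vector. Then $C=\sum_ie_i+\pi e_{-\vartheta}$ lies in no proper parabolic subalgebra of $\g(F)$.
\end{lemma}

\begin{proof}
Take $\mu=\rho$ and $m=\langle\vartheta,\rho\rangle+1$. Then $H=T$ and $\Ad(\tau)C=\varpi C_0$, where $C_0=\sum_ie_i+e_{-\vartheta}$. A parabolic subalgebra of $\g(F)$ has the form $\Ad(pw)\mathfrak{p}(F)$, with $\mathfrak{p}\supset\fb$ and $p,w$ as in Lemma \ref{lem:Iwasawa}. Suppose that it contains $C$. Applying $\Ad(\tau p^{-1})$, dividing by $\varpi$ and reducing, we find $\Ad(\bar q^{-1})C_0\in\Ad(w)\mathfrak{p}(\kappa)$. Since $\Ad(w)\mathfrak{p}$ is $T$-stable, it contains all $e_i$ and $e_{-\vartheta}$. These generate $\g$.
\end{proof}

Let $K$ be as in Theorem \ref{thm2}(2). Take for $O$ the local ring of a prime divisor on a smooth model of $K/k$. As $O$ is a localization of a finitely generated algebra, $\d O\subset\pi^{-c}O$ for some $c\ge0$. The residue field $\kappa$ is finitely generated and transcendental over $k$. So it is itself the fraction field of a discrete valuation ring containing $k$. Let $y\in O^\times$ lift a uniformizer $\bar y$ of that ring.

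\emph{Case 1: $\g$ is not of type $\mathrm{A}$.} Some simple root has a coefficient $m\ge2$ in $\vartheta$. Let $\mu$ be the corresponding fundamental coweight. Then $\h\ne\g$. The roots of $\h$ include $\vartheta$ and the other simple roots, so $\h$ is semisimple. By Lemma \ref{lem:elliptic}, applied over $\kappa$ to each simple factor, there is $C\in\h(O)$ whose reduction $\bar C$ lies in no proper parabolic subalgebra of $\h(\kappa)$. Since $\tau$ acts on the root spaces of $\h$ by powers of $\pi$, the element
\[
A=\pi^{-c-2}\Ad(\tau^{-1})C
\]
belongs to $\g(K)$. The generic solution shows that $\g(K;A)$ is a twisted form of $\g(K)$.

We claim that $A$ has no transversal flag over $K$. Suppose that $pwB$ is one, written as in Lemma \ref{lem:Iwasawa}. Then $A^p$ lies in the $T$-stable subspace $\Ad(w)\g_{\ge-1}(K)$. We have $p^{-1}\d p\in\pi^{-c}\g(O)$ and $\Ad(\tau)\g(O)\subset\pi^{-1}\g(O')$. Hence
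\[
\pi^{c+2}\Ad(\tau)A^p\equiv\Ad(q^{-1})C\pmod{\pi\g(O')},
\]
and so $\Ad(\bar q^{-1})\bar C\in(\h\cap\Ad(w)\g_{\ge-1})(\kappa)$.

Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots. The $w\alpha_i$ generate the root lattice and $\h\ne\g$, so some $w\alpha_j$ is not a root of $\h$. Let $\nu$ be the cocharacter with $\langle w\alpha_j,\nu\rangle=1$ and $\langle w\alpha_i,\nu\rangle=0$ for $i\ne j$. All weights of $\nu$ on $\h\cap\Ad(w)\g_{\ge-1}$ are non-negative. As $\h$ is semisimple and $\nu\ne0$, this subspace lies in a proper parabolic subalgebra of $\h$. Since $\bar q\in H(\kappa)$, this contradicts the choice of $C$, and the claim is proved.

Suppose now that $\g(K;A)\simeq\g(L;f+a)$. Then $\fb(L)^\Delta$ corresponds to a Borel subalgebra $\fb'=\Ad(g)\fb(K)$, with $g\in G(K)$, such that $(\d+\ad A)[\fb',\fb']\subset\fb'$. This says that $[A^g,\fu]\subset\fb(K)$, that is, $A^g\in\g_{\ge-1}(K)$. The claim excludes this.

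\emph{Case 2: $\g=\mathfrak{sl}_n$.} Let $\zeta\in k$ be a primitive $n$th root of unity. Let $\mathcal{A}$ be the central simple $K$-algebra with generators $I,J$ and relations $I^n=\pi$, $J^n=y$, $JI=\zeta IJ$. Extend $\d$ to $\mathcal{A}$ by
\[
\d I=\frac{\d\pi}{n\pi}\,I,\qquad\d J=\frac{\d y}{ny}\,J .
\]
Over $\overline K$ the elements $\pi^{-1/n}I$ and $y^{-1/n}J$ are constant and generate a copy of $M_n(k)$. So $[\mathcal{A},\mathcal{A}]$ is a twisted form of $\g(K)$.

By Eisenstein's criterion, $\kappa(\bar y^{1/n})$ has degree $n$ over $\kappa$. Hence every norm from $K(y^{1/n})$ has valuation divisible by $n$. Thus $\pi$ is not a norm, and $\mathcal{A}$ is not split. It follows that $[\mathcal{A},\mathcal{A}]$ has no Borel subalgebra over $K$, since the highest root space of one would contain an element of reduced rank $1$. Every algebra \eqref{eq:normal} does have a Borel subalgebra over $K$. \qed

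\subsection{Explicit normal forms}\label{subsec:explicit}
Let $\g$ be simple. We write out the element $a\in\s(L)^\Delta$ of \eqref{eq:normal} for each entry in the list of \cite{MS}. The space $\s$ has a homogeneous basis whose degrees are the exponents of $\g$ \cite{Kos}. The triple $(e,2\rho,f)$ is also principal in $\g^\Delta$, so the degrees occurring in $\s^\Delta$ are the exponents of $\g^\Delta$. This determines the action of $\Delta$ on $\s$.

Below, $p_m\in\s$ is a basis vector of degree $m$, chosen to be an eigenvector of $\Delta$. The coefficients $a_m$ and $a'$ range over $K$. If $L=K$, then $a$ is an arbitrary $K$-linear combination of the $\ell$ basis vectors. For a quadratic extension we write $L=K(\sqrt\alpha)$.

\subsubsection{Type $\mathrm{A}_\ell$ $(\ell\ge2)$, $\Delta=\mathbb{Z}_2$}
We may take for $p_m$ the matrix power $e^m$, $1\le m\le\ell$. The algebra $\g^\Delta$ is symplectic or odd orthogonal, and its exponents are the odd $m$. Hence
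\[
a=\sum_{m\text{ odd}}a_me^m+\sqrt\alpha\sum_{m\text{ even}}a_me^m .
\]

\subsubsection{Type $\mathrm{D}_\ell$ $(\ell\ge4)$, $\Delta=\mathbb{Z}_2$}
Here $\g^\Delta$ has type $\mathrm{B}_{\ell-1}$. There are invariant vectors $p_1,p_3,\dots,p_{2\ell-3}$ and one anti-invariant vector $p'$ of degree $\ell-1$. Hence
\[
a=a_1p_1+a_3p_3+\dots+a_{2\ell-3}p_{2\ell-3}+\sqrt\alpha\,a'p' .
\]

\subsubsection{Type $\mathrm{E}_6$, $\Delta=\mathbb{Z}_2$}
Here $\g^\Delta$ has type $\mathrm{F}_4$, and
\[
a=a_1p_1+a_5p_5+a_7p_7+a_{11}p_{11}+\sqrt\alpha\,(a_4p_4+a_8p_8).
\]

\subsubsection{Type $\mathrm{D}_4$, $\Delta=\mathbb{Z}_3$ or $\mathfrak{S}_3$}
The exponents are $1,3,3,5$, and those of $\g^{\mathbb{Z}_3}$, which has type $\mathrm{G}_2$, are $1,5$. So $\s\cap\g_3$ is the irreducible two-dimensional representation of $\mathfrak{S}_3$. It is spanned by vectors $q_1,q_2,q_3$ with sum zero which $\mathfrak{S}_3$ permutes. Let $L_1\subset L$ be the cubic extension of $K$ fixed by the stabilizer of $q_1$ in $\Delta$. Then
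\[
a=a_1p_1+a_5p_5+b_1q_1+b_2q_2+b_3q_3,
\]
where $b_1$ ranges over the elements of $L_1$ of trace zero, and $b_i=\sigma b_1$ for any $\sigma\in\Delta$ with $\sigma q_1=q_i$.

\end{document}
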